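\documentclass[12pt]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dx}{\boldsymbol{d}}
\newcommand{\gh}[1]{\mathrm{gh}(#1)}
\newcommand{\tp}[1]{\langle #1\rangle}
\newcommand{\pd}{\partial}

\begin{document}

\begin{center}
{\Large\textbf{Generally covariant Lagrangians and a converse\\[2mm]
of the presymplectic AKSZ construction}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which local Batalin--Vilkovisky (BV) systems are reductions of presymplectic AKSZ sigma models with a finite-dimensional target space. This happens if and only if the master action is affine in first derivatives and translations are BRST exact in a strict sense. The gauge algebra may be open or reducible, and the odd vector field on the target can always be chosen nilpotent. We then give an explicit finite-dimensional target for a generally covariant Lagrangian of any derivative order, assuming that the gauge algebra closes off shell and is of first order in a weighted sense. The induced presymplectic form is proved to be regular, and the reduced system is the standard BV formulation up to generalized auxiliary fields. The result covers all higher-derivative theories of gravity coupled to Yang--Mills fields, $p$-forms and matter, as well as parameterized systems.
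\end{abstract}

\section{Introduction}

An AKSZ sigma model \cite{AKSZ} encodes a BV master action in a symplectic $Q$-manifold. If this manifold is finite-dimensional, the theory is topological. Alkalaev and Grigoriev \cite{AG} observed that local degrees of freedom appear once the target 2-form is allowed to degenerate. They found sufficient conditions on the target for the resulting frame-like action to be gauge invariant, and verified them for gravity, Yang--Mills theory, free higher spin fields and other examples. Diffeomorphisms were treated separately from the symmetries generated by $Q$.

It was later understood that such a target encodes a full BV system, diffeomorphisms included. One passes to superfields and takes the quotient by the kernel of the induced 2-form \cite{GK,G22,DGG}. This step requires the kernel to be regular. Regularity and equivalence to the intended theory have been established in particular models, among them Einstein gravity \cite{GK}, conformal gravity \cite{DG}, minimal supergravity \cite{GM} and the examples of \cite{DGG}. In the general theory regularity remains a hypothesis \cite{DGG,GMR,DDG}.

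Less is known about the passage from a given theory to a target. The parent formulation \cite{BG,G10} puts covariant theories in AKSZ form, but its target is infinite-dimensional, and its finite truncations are performed on component fields. The procedure of \cite{G22,DGG} starts from an infinite-dimensional target and discards coordinates along the kernel of the 2-form. It usually gives a finite-dimensional target, at the price of $Q^2\neq0$. To our knowledge it has not been shown in general that the outcome is regular and returns the original theory.

In this work we prove two general statements in this direction. Theorem~\ref{T1} gives necessary and sufficient conditions for a local BV system to be the reduction of a regular model with a finite-dimensional target. The target can be taken to be the space of values of the fields and antifields, and $Q$ to be the derivative-free part of the BRST differential. In particular, giving up $Q^2=0$ is never necessary if coordinates of negative degree are allowed. Theorem~\ref{T2} constructs a regular finite-dimensional model for a generally covariant Lagrangian of arbitrary order. For gravity and Yang--Mills theory in $n\geqslant3$ dimensions this target is non-negatively graded, as in \cite{AG}. It obeys the compatibility conditions of \cite{AG} in their strongest form, and the Lagrangian enters only through the potential.

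Several ingredients are known. The descent of the BV symplectic form is used in \cite{CMR,Sh,G22}. Operators that make translations BRST exact, and their use in solving descent equations, are familiar from \cite{So,BBH95}. Our second construction is a truncation of the parent action of \cite{G10}, and the elimination of its auxiliary fields follows the pattern of \cite{BG,G10}. Its two families of Lagrange multipliers extend those used for parameterized systems in \cite{AG}. A related truncation of jet bundles, without a Lagrangian, appears in \cite{GR}.

All statements are local. We work on $X=\mathbb R^n$, $n\geqslant2$, and on specified open sets of field values. Theorem~\ref{T2} assumes off-shell closure and a weight condition on the gauge transformations. We do not settle whether every theory outside this class can be brought to the form required by Theorem~\ref{T1}.

The paper is organized as follows. Section~\ref{sec:first} recalls the presymplectic AKSZ construction and proves its converse. Section~\ref{sec:cov} treats Lagrangians of arbitrary order. Examples are given in Section~\ref{sec:ex}. Conventions and the standard facts that we use are stated in Appendix~\ref{app}.

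\section{First order master actions}\label{sec:first}

\subsection{Presymplectic AKSZ sigma models}

We write $\theta^a=dx^a$ and $\dx=\theta^aD_a$, where $D_a$ is the total derivative. The symbol $d$ is the de Rham differential in field space. The part of $\alpha$ of degree $n$ in $\theta$, including the factor $\theta^1\cdots\theta^n$, is denoted by $\tp{\alpha}$.

By a \emph{model} we mean a finite-dimensional graded manifold $\M$ with an odd vector field $Q$, a 1-form $\chi$ and a function $L$, of ghost degrees $1$, $n-1$ and $n$, such that
\begin{equation}\label{axioms}
i_Q\sigma=dL\,,\qquad QL=0\,,\qquad \sigma=d\chi\,.
\end{equation}
In the notation of \cite{AG} these conditions say $\mathcal T=\mathcal K=0$. They are the axioms of \cite{G22,DGG} for a target that does not depend on spacetime. They give $\Lie_Q\sigma=0$ and $\Lie_Qi_Q\sigma=0$, and hence $i_{Q^2}\sigma=0$. The model is called \emph{strict} if $Q^2=0$.

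Replace the coordinates of $\M$ by superfields $\Psi^A(\theta)$ with components of all ghost degrees. The components are coordinates on a finite-dimensional graded manifold $\bar\M$. For fields with values in $\bar\M$ define
\begin{equation}\label{aksz}
\begin{gathered}
\bar\sigma=\tp{\sigma(\Psi)}\,,\qquad
\bar\lambda=\tp{\dx\Psi^A\chi_A(\Psi)+L(\Psi)}\,,\\
\bar s\Psi^A=\dx\Psi^A+Q^A(\Psi)\,,\qquad
\bar\eta_a\Psi^A=\frac{\pd\Psi^A}{\pd\theta^a}\,.
\end{gathered}
\end{equation}
On fields of ghost degree zero, $\int\bar\lambda$ is the frame-like action of \cite{AG}. The Cartan formula gives $d(i_{\dx}\chi+L)=i_{\dx}\sigma+i_Q\sigma-\Lie_{\dx}\chi$, so that
\begin{equation}\label{ham}
i_{\bar s}\bar\sigma=d\bar\lambda+\Lie_{\dx}(\cdot)\,.
\end{equation}
Directly from \eqref{aksz} one also finds that $\bar s^2$ is induced by $Q^2$ and that
\begin{equation}\label{etabar}
[\bar s,\bar\eta_a]=-D_a\,,\qquad [\bar\eta_a,\bar\eta_b]=0\,,\qquad \Lie_{\bar\eta_a}\bar\sigma=0\,.
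\end{equation}
The last relation holds because a $\theta$-derivative has no part of degree $n$.

\subsection{Reduction to a BV system}

A \emph{local BV system} $(\N,\omega,\lambda)$ consists of a finite-dimensional graded manifold $\N$, a symplectic form of degree $-1$ on $\N$, and a Lagrangian $n$-form $\lambda$ of ghost degree zero for fields with values in $\N$. We include the factor $\theta^1\cdots\theta^n$ in the symplectic form $\omega$. The BRST differential $s$ is the evolutionary vector field determined by
\begin{equation}\label{BV}
i_s\omega=d\lambda+\Lie_{\dx}(\cdot)\,,
\end{equation}
and it is required that $s^2=0$.

The form $\bar\sigma$ is \emph{regular} on an open subset of $\bar\M$ if its kernel is a subbundle of the tangent bundle there and $\bar\sigma$ is nondegenerate on the quotient. A \emph{slice} is a submanifold $\Sigma$ of such a subset whose tangent bundle is complementary to the kernel. The \emph{reduction} of the model is $(\Sigma,\bar\sigma|_\Sigma,\bar\lambda|_\Sigma)$. The first part of the next lemma is known \cite{G22,DGG}.

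\begin{lemma}\label{red}
The reduction is a local BV system, locally independent of the slice. The vector fields $\bar s$ and $\bar\eta_a$ project to $\Sigma$ along the kernel, and $\bar s$ projects to the BRST differential.
\end{lemma}

\begin{proof}
The kernel is involutive. Choose local coordinates $(w,y)$ such that it is generated by $\pd/\pd y$ and $\Sigma=\{y=0\}$. Then $\bar\sigma$ involves only $w$ and $dw$. By \eqref{ham} the Euler--Lagrange derivatives of $\bar\lambda$ with respect to $y$ vanish, so $\bar\lambda$ differs from $\bar\lambda|_{y=0}$ by a total derivative. Thus both structures descend to the local leaf space, and \eqref{ham} gives $\bar sw=sw$. Since $\bar s^2$ lies in the kernel, $s^2=0$. Finally, $\bar\eta_a$ preserves $\bar\sigma$, hence preserves the kernel and is projectable.
\end{proof}

\subsection{Reconstructing the target space}

\begin{theorem}\label{T1}
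For a local BV system $(\N,\omega,\lambda)$ the following are equivalent.
\begin{itemize}
\item[(a)] It is the reduction of a model.
\item[(b)] The Lagrangian $\lambda$ can be chosen affine in first derivatives and free of higher ones, and $\N$ carries odd vector fields $\eta_a$ of degree $-1$ such that
\begin{equation}\label{eta}
[s,\eta_a]=-D_a\,,\qquad[\eta_a,\eta_b]=0\,,\qquad\Lie_{\eta_a}\omega=0\,.
\end{equation}
\item[(c)] It is the reduction of a strict model whose target is $\N$ and whose $Q$ is obtained from $s$ by setting all derivatives to zero.
\end{itemize}
\end{theorem}

Clearly (c) implies (a). Lemma~\ref{red} and \eqref{etabar} show that (a) implies (b), because $\bar\lambda$ is affine in first derivatives. We now assume (b) and prove (c).

\subsubsection{Descent of the symplectic form}

Let $\psi^I$ be coordinates on $\N$ and $\psi^I_a=D_a\psi^I$. Write $\lambda=i_{\dx}\chi_1+H$, where the 1-form $\chi_1$ and the function $H$ contain no derivatives and have $\theta$-degrees $n-1$ and $n$. Put $\omega_0=\omega$ and $\omega_1=d\chi_1$. Then \eqref{BV} gives $s=q+s_1$, where $q$ is a vector field on $\N$ and
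\begin{equation}
s_1\psi^I=\psi^J_a\,\Theta^{aI}_J(\psi)\,,\qquad i_q\omega=dH\,,\qquad i_{s_1}\omega_0=i_{\dx}\omega_1\,.
\end{equation}
In particular $\Lie_q\omega=0$ and $\Lie_{s_1}\omega_0=\Lie_{\dx}\omega_1$. Separating $s^2=0$ and \eqref{eta} by the number of derivatives gives
\begin{equation}\label{split}
q^2=[q,s_1]=s_1^2=0\,,\qquad[q,\eta_a]=0\,,\qquad[s_1,\eta_a]=-D_a\,.
\end{equation}

Suppose that $\Lie_{s_1}\omega_{j-1}=\Lie_{\dx}\omega_j$, where $\omega_j$ is derivative-free and has $\theta$-degree $n-j<n$. Applying $\Lie_{s_1}$ shows that $\Lie_{s_1}\omega_j$ is $\Lie_{\dx}$-closed. It contains exactly one derivative. By the algebraic Poincar\'e lemma it equals $\Lie_{\dx}\omega_{j+1}$ with $\omega_{j+1}$ derivative-free, and it vanishes if $j=n$. The same lemma shows that $\Lie_{\dx}$ is injective on derivative-free forms of positive vertical degree and $\theta$-degree less than $n$. Hence $\omega_{j+1}$ is unique, and so is globally defined on $\N$. We obtain a $\theta$-dependent 2-form on $\N$,
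\begin{equation}
\Omega=\omega_0+\omega_1+\dots+\omega_n\,,\qquad \Lie_{s_1-\dx}\,\Omega=0\,.
\end{equation}

\begin{lemma}\label{Om}
The form $\Omega$ satisfies
\begin{equation}\label{Omega}
d\Omega=0\,,\qquad\Lie_q\Omega=0\,,\qquad\frac{\pd\Omega}{\pd\theta^a}=\Lie_{\eta_a}\Omega\,,\qquad i_{s_1-\dx}\,\Omega=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi$ be a derivative-free form of positive vertical degree with $\Lie_{s_1-\dx}\Xi=0$ and $\tp{\Xi}=0$. Its component of highest $\theta$-degree is annihilated by $\Lie_{\dx}$, so $\Xi=0$ by injectivity.

The operators $d$, $\Lie_q$ and $\pd/\pd\theta^a-\Lie_{\eta_a}$ anticommute with $\Lie_{s_1-\dx}$. For the last one this follows from $[\pd/\pd\theta^a,\Lie_{\dx}]=\Lie_{D_a}$ and \eqref{split}. Each of them maps $\Omega$ to a derivative-free form without a component of $\theta$-degree $n$, because $d\omega=\Lie_q\omega=\Lie_{\eta_a}\omega=0$. This proves the first three relations.

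It follows that $\alpha=i_{s_1-\dx}\Omega$ is $d$-closed. It has the form $\alpha=\psi^J_a\alpha^a_J$ with derivative-free 1-forms $\alpha^a_J$. The part of $d\alpha$ containing the differentials $d\psi^J_a$ is $d\psi^J_a\,\alpha^a_J$. Hence $\alpha^a_J=0$.
\end{proof}

\subsubsection{Basic structures and compatibility conditions}

Take $\M=\N$, $Q=q$ and $\sigma=\omega_n$. The form $\sigma$ is independent of $\theta$ and has ghost degree $n-1$. By Lemma~\ref{Om} both $\sigma$ and $i_q\sigma$ are closed. Closed forms of nonzero ghost degree are exact, so $\sigma=d\chi$ and $i_q\sigma=dL$. Moreover $d(qL)=-\Lie_qi_q\sigma=0$, because $q^2=0$ and $\Lie_q\sigma=0$. A constant of degree $n+1$ vanishes, so $qL=0$. Thus \eqref{axioms} holds and the model is strict.

Let $b=\theta^a\eta_a$. It is even and nilpotent, and $e^b$ defines a $\theta$-dependent automorphism of $\N$. The third relation in \eqref{Omega} gives $\Omega=e^{\Lie_b}\sigma$. Define an embedding $\iota:\N\to\bar\M$ by
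\begin{equation}
\iota^*\Psi^I(\theta)=e^b\psi^I\,.
\end{equation}
Then $\iota^*\sigma(\Psi)=\Omega$, and so $\iota^*\bar\sigma=\omega$. Using $[b,q]=0$ and the last relation in \eqref{Omega} we find
\begin{equation}
\iota^*\big(i_{\bar s}\bar\sigma\big)=\tp{i_{\dx}\Omega+i_q\Omega}=\tp{i_{s_1}\Omega+i_q\Omega}=i_s\omega\,.
\end{equation}
By \eqref{ham} and \eqref{BV}, the Lagrangians $\iota^*\bar\lambda$ and $\lambda$ have the same Euler--Lagrange derivatives.

\subsubsection{Regularity}

It remains to show that $\iota(\N)$ is a slice. Composition with $e^b$ is an automorphism of $\bar\M$. It lets us replace $\bar\sigma$ by $\bar\Omega=\tp{\Omega(\Psi(\theta),\theta)}$ and $\iota(\N)$ by the submanifold of $\theta$-independent superfields.

Taking the coefficient of $\psi^J_a$ in $i_{s_1-\dx}\Omega=0$ shows that the kernel of $\Omega$ contains the vector fields
\begin{equation}
K^a_J=\Theta^{aI}_J(\psi)\frac{\pd}{\pd\psi^I}-(-1)^{|J|}\theta^a\frac{\pd}{\pd\psi^J}\,.
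\end{equation}
For any monomial $m(\theta)$, the vector field induced on $\bar\M$ by $mK^a_J$ therefore lies in the kernel of $\bar\Omega$.

Let $x$ be a point of $\N$, regarded as a constant superfield. The tangent space to $\bar\M$ at $x$ is $\mathbb R[\theta]\otimes T_x\N$. The numbers $\Theta^{aI}_J(x)$ do not depend on $\theta$. So, modulo the values of the $mK^a_J$, any vector of $\theta$-degree $j+1$ equals one of $\theta$-degree $j$. By induction these values and $T_x\N$ span the whole tangent space.

We can thus choose a frame near $x$ consisting of some of the $mK^a_J$ and of vector fields whose values at $x$ form a basis of $T_x\N$. In this frame the matrix of $\bar\Omega$ has only one nonzero block. That block equals $\omega$ at $x$, and so is invertible near $x$. Hence $\bar\Omega$ is regular near $x$, with kernel complementary to $\N$. This completes the proof of Theorem~\ref{T1}. \qed

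\medskip

Applying the theorem to a slice gives the following.

\begin{corollary}\label{C1}
Every reduction of a model is also the reduction of a strict model.
\end{corollary}

\section{Lagrangians of arbitrary order}\label{sec:cov}

\subsection{Generally covariant theories}

Let $\Phi^I$ be finitely many fields and ghosts, with $\gh{\Phi^I}\geqslant0$, and let $\Phi^I_\alpha=D_\alpha\Phi^I$ be their jets. We assume that the gauge transformations are encoded in an odd evolutionary vector field $\gamma$ of degree one with $\gamma^2=0$. Let $\lambda_0$ be a Lagrangian $n$-form of any order with $\gamma\lambda_0=\dx(\cdot)$. Both may be defined only on an open subset of a jet space of finite order. The standard BV system is
\begin{equation}\label{standard}
\omega=d\big(d\Phi^I\,\Phi^*_I\big)\,,\qquad \lambda=\lambda_0+(\gamma\Phi^I)\,\Phi^*_I\,,
\end{equation}
where the antifields include the factor $\theta^1\cdots\theta^n$. We make two assumptions.

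\begin{itemize}
\item \emph{General covariance.} Among the $\Phi^I$ there are diffeomorphism ghosts $\xi^a$, and
\begin{equation}\label{cov}
\gamma\Phi^I_\alpha=-\xi^a\Phi^I_{\alpha a}+r^I_\alpha\,,
\end{equation}
where $r^I_\alpha$ does not contain undifferentiated $\xi^a$. Equivalently, $[\gamma,\pd/\pd\xi^a]=-D_a$.
\item \emph{Weight condition.} There are integers $w_I$ such that, if $\Phi^I_\alpha$ is given weight $w_I+|\alpha|$, then $\gamma\Phi^I$ depends only on jets of weight at most $w_I+1$.
\end{itemize}

The second assumption implies that $\gamma$ raises the weight of every jet by at most one. It does not restrict $\lambda_0$. It holds with $w_I=0$ whenever $\gamma\Phi^I$ contains no derivatives beyond the first.

We need the Lagrangian as a strictly invariant function. This is standard \cite{BBH95,G10}, and we recall the argument. Put $b=\theta^a\pd/\pd\xi^a$, so that $e^b$ is the substitution $\xi^a\to\xi^a+\theta^a$.

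\begin{lemma}\label{ell}
There is a $\theta$-independent local function $\ell$ of ghost degree $n$ such that $\gamma\ell=0$ and $\tp{e^b\ell}$ equals $\lambda_0$ up to a total derivative.
\end{lemma}

\begin{proof}
By the algebraic Poincar\'e lemma in positive ghost degree, $\lambda_0$ extends by forms of lower $\theta$-degree to a cocycle $\tilde\lambda$ of $\gamma-\dx$ of total degree $n$. Covariance gives $e^b\gamma e^{-b}=\gamma-\dx$. Hence $e^{-b}\tilde\lambda=\ell+\sum_mm(\theta)\ell_m$ with $\gamma\ell=\gamma\ell_m=0$, where $m$ runs over monomials of positive degree. Let $\alpha_m$ be the part of $e^b\ell_m$ whose coefficients have ghost degree zero. There are no variables of negative degree, so $(\gamma-\dx)e^b\ell_m=0$ implies $\dx\alpha_m=0$. Thus $m\alpha_m$ is a total derivative, and $\lambda_0=\tp{e^b\ell}+\sum_mm\alpha_m$.
\end{proof}

\subsection{Target space}

Let $J_k$ be the graded manifold of jets of weight at most $k$. Choose $k$ so large that $\ell$ and all $\Phi^I$ are functions on $J_{k-1}$, and that the domain of the theory is specified in $J_{k-1}$. Denote the coordinates of $J_{k-1}$ collectively by $f^i$. By the weight condition
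\begin{equation}
v^i:=\gamma f^i
\end{equation}
are functions on $J_k$. In general they are not independent.

The target $\M$ is $J_k$ extended by coordinates $p_i$ and $\varrho_i$ of degrees $n-1-\gh{f^i}$ and $n-2-\gh{f^i}$. Put
\begin{equation}\label{model}
\chi=df^i\,p_i+dv^i\,\varrho_i\,,\qquad L=v^ip_i+\ell\,.
\end{equation}
On the coordinates of $J_k$ define $Q$ to be $\gamma$ with the jets of weight $k+1$ set to zero. Then $Qf^i=v^i$, and $Qv^i=0$ because $\gamma^2=0$. On the new coordinates put
\begin{equation}\label{Qp}
Qp_i=-(-1)^{|i|}\frac{\pd\ell}{\pd f^i}\,,\qquad Q\varrho_i=(-1)^{|i|}p_i\,,
\end{equation}
where $|i|$ is the parity of $f^i$. Since $\sigma=(-1)^{|i|}(dv^id\varrho_i-df^idp_i)$, we get
\begin{equation}
i_Q\sigma=dv^i\,p_i-(-1)^{|i|}v^idp_i+df^i\frac{\pd\ell}{\pd f^i}=dL\,,\qquad
QL=2v^i\frac{\pd\ell}{\pd f^i}=2\gamma\ell=0\,.
\end{equation}
So \eqref{model}, \eqref{Qp} define a model. Its action is
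\begin{equation}\label{action}
S=\int\Big[(\dx f^i+v^i)\,p_i+\dx v^i\,\varrho_i+\ell\Big]\,.
\end{equation}

Let $Z$ be the submanifold of $J_k$-valued superfields for which $\xi^a(\theta)-\theta^a$ and all the other coordinates are independent of $\theta$.

\begin{theorem}\label{T2}
Let the theory be generally covariant and satisfy the weight condition. Then the form $\bar\sigma$ of the model \eqref{model}, \eqref{Qp} is regular near $Z$, for all values of $p$ and $\varrho$. There is a slice on which the reduction is equivalent to the standard BV system \eqref{standard} by elimination of generalized auxiliary fields.
\end{theorem}

The target is non-negatively graded if $\gh{\Phi^I}\leqslant n-2$ for all $I$. For fixed $\gamma$ and $k$, neither $\M$ nor $\chi$ depends on the Lagrangian. The proof occupies the next two subsections.

\subsection{Regularity}

Let $\bar J_k$ be the space of $J_k$-valued superfields. Collect the components into generating functions
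\begin{equation}
\Psi^I(y,\theta)=\sum_\alpha\frac{y^\alpha}{\alpha!}\,\Phi^I_\alpha(\theta)\,,
\end{equation}
subtracting $\theta^a$ in the case $\Phi^I=\xi^a$. The anticommutator of
\begin{equation}
\delta=\theta^a\frac{\pd}{\pd y^a}\,,\qquad\kappa=y^a\frac{\pd}{\pd\theta^a}
\end{equation}
counts the total degree in $y$ and $\theta$. Hence the space of polynomials is the direct sum of the constants, $\mathrm{im}\,\delta$ and $\mathrm{im}\,\kappa$, and $\delta:\mathrm{im}\,\kappa\to\mathrm{im}\,\delta$ is a bijection.

Denote the components of $\Psi$ in these three subspaces by $\phi$, $u$ and $z$, respectively. A subscript $w$ selects the components of jets of weight $w$. The map $\delta$ matches $z_{w+1}$ with $u_w$. Elements of $\mathrm{im}\,\delta$ have positive degree in $\theta$, and elements of $\mathrm{im}\,\kappa$ have positive degree in $y$. In particular, $u=0$ on $Z$.

Let $\bar\gamma$ be the vector field induced by $\gamma$ on the components of all the superfields $\Phi^I_\alpha(\theta)$. It is nilpotent and raises weight by at most one.

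\begin{lemma}\label{inv}
The square matrices $M_w=\pd(\bar\gamma u_w)/\pd z_{w+1}$, $w\leqslant k$, are invertible at every point of $Z$. In $M_k$ the components of weight $k+1$ are set to zero.
\end{lemma}

\begin{proof}
At a point of $Z$ we have $\xi^a(\theta)=\theta^a$. All other superfields are constant, and those of nonzero degree vanish. The variables $z$ contain no components of the undifferentiated $\xi^a$. So the first term of \eqref{cov} contributes, up to signs, the bijection $\delta$, which is diagonal in $I$.

The second term contributes through the values of $\pd r^I_\alpha/\pd\Phi^J_\beta$. These functions do not contain $\xi^a$ and have degree $\gh{\Phi^I}+1-\gh{\Phi^J}$. Their values therefore vanish unless $\gh{\Phi^J}=\gh{\Phi^I}+1$. Thus $M_w$ is block triangular with respect to $\gh{\Phi^I}$, with invertible diagonal blocks.
\end{proof}

Let $\U\subset\bar J_k$ be the open set on which these matrices are invertible. Denote the components of the $f^i(\theta)$ by $F$, and put
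\begin{equation}
V=\bar\gamma F\,,\qquad W=\bar\gamma u_{k-1}\,.
\end{equation}
Up to signs the $V$ are the components of the $v^i(\theta)$. We choose a linear basis so that $V=(W,V')$. The coordinates of $\bar J_k$ are $(F,z_k,u_k)$. As $M_{k-1}$ is invertible, $(F,W,u_k)$ are also local coordinates on $\U$.

\begin{lemma}\label{rank}
In the coordinates $(F,W,u_k)$ the functions $V$ do not depend on $u_k$.
\end{lemma}

\begin{proof}
Consider the vector fields $Y=[\pd/\pd z_{k+1},\bar\gamma]$. The functions $F$ and $V=\bar\gamma F$ do not depend on $z_{k+1}$, and $\bar\gamma V=0$. Hence $YF=YV=0$, while $Yu_k=M_k$. Setting the components of weight $k+1$ to zero in the coefficients, we get vector fields on $\U$ with the same three properties. They annihilate $F$ and $W$, and $M_k$ is invertible. So they generate the same module as the $\pd/\pd u_k$, which therefore annihilate $V$.
\end{proof}

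The pairing $\tp{\,\cdot\,\cdot\,}$ on polynomials in $\theta$ is nondegenerate. We can thus write
\begin{equation}
\bar\chi:=\tp{\chi(\Psi)}=dF\,P+dW\,R+dV'\,R'\,,
\end{equation}
where $P$ and $(R,R')$ are linear coordinates on the components of $p$ and $\varrho$, multiplied by $\theta^1\cdots\theta^n$. By Lemma~\ref{rank},
\begin{equation}
\bar\chi=dF\,\tilde P+dW\,\tilde R\,,\qquad
\tilde P=P+\frac{\pd V'}{\pd F}R'\,,\quad\tilde R=R+\frac{\pd V'}{\pd W}R'\,.
\end{equation}
In the local coordinates $(F,W,\tilde P,\tilde R,u_k,R')$ the form $\bar\sigma=d\bar\chi$ has constant coefficients. Its kernel is generated by $\pd/\pd u_k$ and $\pd/\pd R'$. So $\bar\sigma$ is regular over $\U$, and
\begin{equation}
\Sigma=\{u_k=0,\ R'=0\}\cong T^*[-1]\G\,,\qquad \G=\U\cap\{u_k=0\}\,,
\end{equation}
is a slice.

\subsection{Elimination of auxiliary fields}

Since $i_Q\chi=v^ip_i$, the Lagrangian \eqref{action} is $\bar\lambda=i_{\bar s}\bar\chi+\tp{\ell}$. The expression $\bar sF$ is $V$ plus a term linear in $D_aF$, and $\bar sV$ is linear in $D_aV$. By Lemma~\ref{rank}, $\bar s$ thus induces an evolutionary vector field $\gamma_\G$ on $\G$-valued fields. On $\Sigma$ we have $\bar\lambda=(\gamma_\G F)P+(\gamma_\G W)R+\tp\ell$.

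Now use $(\phi,u,z)$ as coordinates on $\G$, where $u$ has weight at most $k-1$ and $z$ has weight at most $k$. With the conjugate fibre coordinates,
\begin{equation}\label{redS}
\bar\lambda|_\Sigma=(\gamma_\G\phi)\phi^*+(\gamma_\G u)u^*+(\gamma_\G z)z^*+\tp{\ell}\,.
\end{equation}
We claim that $(z,u^*)$, with conjugates $(z^*,u)$, are generalized auxiliary fields. Put $z^*=u=0$.

Varying $u^*$ gives $\gamma_\G u=0$. At weight $w\leqslant k-1$ these equations read
\begin{equation}\label{tri}
\bar\gamma u_w+\big(\text{terms linear in first derivatives of components of weight }w\big)=0\,.
\end{equation}
They contain no variables of weight above $w+1$. The variables $z_{w+1}$ enter without derivatives, with the invertible Jacobian $M_w$.

A solution is
\begin{equation}\label{sol}
\Phi^I_\alpha(\theta)=e^bD_\alpha\phi^I\,,
\end{equation}
where $b$ acts on the ghost $\xi^a$ among the $\phi^I$. Indeed, this configuration takes values in $Z$, so $u=0$. On it \eqref{cov} gives, for jets of weight at most $k-1$,
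\begin{equation}\label{check}
\bar s\,\Phi^I_\alpha(\theta)=\theta^aD_aD_\alpha\phi^I-\theta^aD_aD_\alpha\phi^I+\gamma D_\alpha\phi^I=\gamma D_\alpha\phi^I\,.
\end{equation}
The right-hand side is independent of $\theta$, so it has no component in $\mathrm{im}\,\delta$. Hence $\gamma_\G u=0$. The implicit function theorem, applied to \eqref{tri} for increasing $w$, shows that near \eqref{sol} the equations are equivalent to \eqref{sol}. They thus express $z$ as local functions of $\phi$.

Varying $z$ gives $\mathcal D^\dagger u^*=B$. Here $\mathcal D$ is the linearization of \eqref{tri} with respect to $z$, and $B$ is a local function of $\phi$, $z$ and $\phi^*$. The operator $\mathcal D$ is triangular in the weight, has finitely many blocks, and has the invertible matrices $M_w$ on its diagonal. Its inverse is therefore a differential operator, and so is that of $\mathcal D^\dagger$. This expresses $u^*$ as a local function and proves the claim.

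Finally, substitute the solution in \eqref{redS}. The second and third terms vanish. By \eqref{check} the first term becomes $(\gamma\phi^I)\phi^*_I$. The last term becomes $\tp{e^b\ell}$, which is $\lambda_0$ up to a total derivative by Lemma~\ref{ell}. The result is \eqref{standard}, and Theorem~\ref{T2} is proved. \qed

\medskip

Combining this with Corollary~\ref{C1} gives the following.

\begin{corollary}\label{C2}
Every theory covered by Theorem~\ref{T2} is equivalent to the reduction of a strict model with the finite-dimensional target $T^*[-1]\G$.
\end{corollary}

The following comments concern the scope of these results.

\emph{Frames.} The group $GL(n)$ acts on $\theta$ and rescales $\bar\sigma$. So the regular locus is $GL(n)$-invariant and defines an open condition on fields on any oriented manifold. Suppose in addition that $r^I_\alpha$ in \eqref{cov} depends only on jets of weight at most $w_I+|\alpha|$. Then $r$ does not contribute to $M_w$. At an arbitrary point of $\bar J_k$ one has $\xi^a(\theta)=\theta^be^a_b$. If $e$ is invertible, a linear change of $\theta$ sets $e^a_b=\delta^a_b$ and puts the point in $\U$. In this case $\bar\sigma$ is regular wherever the frame $e$ is invertible.

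\emph{Grading and nilpotency.} The target of Theorem~\ref{T2} is typically non-negatively graded but not strict, while that of Corollary~\ref{C2} is strict but has coordinates of negative degree. The two properties cannot be combined in general. For a strict non-negatively graded target, the free differential algebra $\dx\Psi+Q(\Psi)=0$ has a local solution with any prescribed value at a point \cite{SS}. By \eqref{ham} and Lemma~\ref{red} this yields a solution of the reduced system. But the theory with Lagrangian $\sqrt{|\det g|}$ is covered by Theorem~\ref{T2} and has no solutions.

\section{Examples}\label{sec:ex}

\subsection{Higher-derivative gravity with matter}

Take a metric, a Yang--Mills connection and tensor matter fields, with ghosts $\xi^a$ and $C$. The vector field $\gamma$ is the sum of minus the Lie derivative along $\xi$ and the Yang--Mills BRST operator, with $\gamma\xi^a=-\xi^bD_b\xi^a$. Give the fields weight $0$ and the ghosts weight $-1$. Then $r^I_\alpha$ has weight at most $w_I+|\alpha|$, so $\bar\sigma$ is regular for all invertible frames.

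Let $\lambda_0=\theta^1\cdots\theta^nL_0$, where $L_0$ is any gauge invariant scalar density containing derivatives up to order $m$. From $\gamma L_0=-D_a(\xi^aL_0)$ one checks that
\begin{equation}
\ell=\xi^1\cdots\xi^nL_0
\end{equation}
is $\gamma$-closed, so we can take $k=m+1$. All such theories of order $m$ are thus sigma models on the same presymplectic manifold, which is non-negatively graded for $n\geqslant3$. No nondegeneracy of a Legendre transformation is needed. Chern--Simons terms are included through Lemma~\ref{ell}.

Theorem~\ref{T2} also applies to vielbeins with spinors, to $p$-form gauge fields with their towers of ghosts, and to Weyl invariant theories. In these cases $\gamma$ is of first order and one takes $w_I=0$. For an independent affine connection, whose transformation contains second derivatives of $\xi$, one takes $w_\xi=-1$.

\subsection{Einstein--Yang--Mills theory with nilpotent $Q$}

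The frame-like action of \cite{AG} for gravity coupled to Yang--Mills fields is affine in first derivatives. So are the Lorentz, Yang--Mills and diffeomorphism transformations of its fields and ghosts. The master action \eqref{standard} is therefore affine in first derivatives too. Its derivative with respect to the undifferentiated $\xi^a$ is $-(D_a\Phi^I)\Phi^*_I$, the generator of translations, so \eqref{eta} holds with $\eta_a=\pd/\pd\xi^a$.

Theorem~\ref{T1} gives a strict regular model without adding any fields. Its $Q$ is the BRST differential of the theory restricted to constant fields and antifields. By comparison, the finite-dimensional formulation of Yang--Mills theory in \cite{G22} has $Q^2\neq0$.

Theorem~\ref{T1} does not restrict the dependence on antifields. It applies in the same way to covariant first order master actions of higher degree in antifields, which arise for open or on-shell reducible gauge algebras.

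\subsection{Parameterized systems}

Consider a theory that need not be covariant and may depend explicitly on $x$. Suppose that its gauge differential $\gamma_0$ is nilpotent and satisfies the weight condition. Parameterize it as in \cite{AG}. That is, introduce scalars $\zeta^a$ with invertible Jacobian, replace $x^a$ by $\zeta^a$ and $\pd/\pd x^a$ by $\pd/\pd\zeta^a$, and multiply the Lagrangian by the Jacobian determinant. Treat all original fields and ghosts as scalars, and add the diffeomorphism ghosts.

The new $\gamma$ satisfies \eqref{cov}. It satisfies the weight condition if $\zeta$ and $\xi$ are given a common, sufficiently low weight. So Theorem~\ref{T2} applies. For $f^i=\zeta^a$ put $e^a=-v^a$. The corresponding terms in \eqref{action} are $(\dx\zeta^a-e^a)p_a-\dx e^a\varrho_a$, which is the parameterization sector of \cite{AG} up to the sign of $\varrho$.

This covers every local Lagrangian without gauge symmetry, in particular those of massive fields of any spin. It also covers every linear gauge theory with finitely many fields and ghosts. There $\gamma_0\Phi^I$ involves only variables of degree $\gh{\Phi^I}+1$, and one can take $w_I=-N\,\gh{\Phi^I}$, where $N$ is the order of $\gamma_0$.

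\appendix
\section{Notation and conventions}\label{app}

Graded manifolds carry a ghost degree and a Grassmann parity, which may be independent. Functions are smooth in the even coordinates of degree zero and are formal power series in the others. A point means a point of the body. A matrix is invertible near a point if its value there is invertible, and the implicit function and Frobenius theorems hold in their usual form.

As in \cite{AG}, derivatives act from the left, and forms are functions of $\psi$ and $d\psi$ with $|d\psi|=|\psi|+1$. Brackets are graded commutators, and
\begin{equation}
i_V=V^A\frac{\pd}{\pd(d\psi^A)}\,,\qquad\Lie_V=i_Vd+(-1)^{|V|}d\,i_V\,.
\end{equation}
A closed form of ghost degree $g\neq0$ is exact, as one sees by contracting it with the Euler vector field of the grading.

The $\theta^a$ are odd parameters of degree one with $d\theta^a=0$. Local forms depend on $\theta$ and on finitely many jets, but not on $x$. Their degree in the differentials of the jets is the vertical degree. Vector fields on a space of field values are prolonged to jets so as to commute with $D_a$. Lagrangians with the same Euler--Lagrange derivatives are identified.

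We use the \emph{algebraic Poincar\'e lemma} \cite{An,BBH00} in the following form. Work in a coordinate chart, and let $\alpha$ be a local form of $\theta$-degree less than $n$ with $\Lie_{\dx}\alpha=0$. Suppose that $\alpha$ has positive vertical degree, or that all fields have non-negative degree and the coefficients of $\alpha$ have positive ghost degree. Then $\alpha=\Lie_{\dx}\beta$ for a local form $\beta$, and $\alpha=0$ if its $\theta$-degree is zero. If $\alpha$ is polynomial and homogeneous in the number of derivatives, $\beta$ can be chosen with one derivative less.

Canonically conjugate sets of variables $\varphi$, $\varphi^*$ are \emph{generalized auxiliary fields} \cite{DGH} of a master action $S$ if the equations $(\delta S/\delta\varphi)|_{\varphi^*=0}=0$ can be solved for $\varphi$ as local functions of the remaining variables. Eliminating them means setting $\varphi^*=0$ and substituting this solution in $S$. This is the standard notion of equivalence of local BV systems.

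\begin{thebibliography}{99}\small

\bibitem{AKSZ} M.~Alexandrov, M.~Kontsevich, A.~Schwarz and O.~Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A \textbf{12} (1997) 1405.

\bibitem{AG} K.~Alkalaev and M.~Grigoriev, \emph{Frame-like Lagrangians and presymplectic AKSZ-type sigma models}, arXiv:1312.5296.

\bibitem{GK} M.~Grigoriev and A.~Kotov, \emph{Presymplectic AKSZ formulation of Einstein gravity}, JHEP \textbf{09} (2021) 181, arXiv:2008.11690.

\bibitem{G22} M.~Grigoriev, \emph{Presymplectic gauge PDEs and Lagrangian BV formalism beyond jet-bundles}, arXiv:2212.11350.

\bibitem{DGG} I.~Dneprov, M.~Grigoriev and V.~Gritzaenko, \emph{Presymplectic minimal models of local gauge theories}, arXiv:2402.03240.

\bibitem{DG} I.~Dneprov and M.~Grigoriev, \emph{Presymplectic BV-AKSZ formulation of conformal gravity}, arXiv:2208.02933.

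\bibitem{GM} M.~Grigoriev and A.~Mamekin, \emph{Presymplectic BV-AKSZ for $N=1$, $D=4$ supergravity}, arXiv:2503.04559.

\bibitem{GMR} M.~Grigoriev, A.~Mamekin and D.~Rudinsky, \emph{Presymplectic BV-AKSZ and constrained DGCAs}, arXiv:2609.10859.

\bibitem{DDG} I.~Dneprov, A.~Donchenko and M.~Grigoriev, \emph{Topological deformations of local gauge theories: a presymplectic BV-AKSZ approach}, arXiv:2610.24111.

\bibitem{BG} G.~Barnich and M.~Grigoriev, \emph{First order parent formulation for generic gauge field theories}, arXiv:1009.0190.

\bibitem{G10} M.~Grigoriev, \emph{Parent formulation at the Lagrangian level}, arXiv:1012.1903.

\bibitem{CMR} A.~S.~Cattaneo, P.~Mnev and N.~Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Commun. Math. Phys. \textbf{332} (2014) 535.

\bibitem{Sh} A.~A.~Sharapov, \emph{Variational tricomplex, global symmetries and conservation laws of gauge systems}, SIGMA \textbf{12} (2016) 098, arXiv:1607.01626.

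\bibitem{So} S.~P.~Sorella, \emph{Algebraic characterization of the Wess--Zumino consistency conditions in gauge theories}, Commun. Math. Phys. \textbf{157} (1993) 231.

\bibitem{BBH95} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in Einstein--Yang--Mills theory}, Nucl. Phys. B \textbf{455} (1995) 357.

\bibitem{GR} M.~Grigoriev and D.~Rudinsky, \emph{Weak gauge PDEs}, SIGMA \textbf{21} (2025) 096, arXiv:2408.08287.

\bibitem{SS} P.~\v{S}evera and M.~\v{S}ira\v{n}, \emph{Integration of differential graded manifolds}, arXiv:1506.04898.

\bibitem{An} I.~M.~Anderson, \emph{The variational bicomplex}, Utah State University technical report, 1989.

\bibitem{BBH00} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rept. \textbf{338} (2000) 439, hep-th/0002245.

\bibitem{DGH} A.~Dresse, P.~Gr\'egoire and M.~Henneaux, \emph{Path integral equivalence between the extended and non-extended Hamiltonian formalisms}, Phys. Lett. B \textbf{245} (1990) 192.

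\end{thebibliography}

\end{document}
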